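\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Chaotic Attractors of Fractional Differential Equations\\ Are Infinite-Dimensional}
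\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Caputo fractional differential equation has no chaotic attractor of finite Hausdorff dimension. For every order $\alpha\in(0,1)$ and every $C^{1+\gamma}$ vector field on $\R^d$, each compact invariant set of solutions with positive topological entropy has infinite Hausdorff dimension. In fact, an ergodic measure with positive entropy vanishes on all sets of finite Hausdorff dimension. Neither hyperbolicity nor genericity is assumed. It follows that no finite-dimensional Lipschitz model reproduces chaotic fractional dynamics exactly. We verify the entropy hypothesis for the fractional Lorenz system of any order close to one, and for suitable systems of every order.
\end{abstract}

\section{Introduction}
Fractional differential equations describe systems with a power-law memory. A large part of the applied literature on them concerns chaotic attractors, which are observed numerically and studied through their Lyapunov exponents, see e.g.\ \cite{Danca,GG}. The rigorous theory is much better developed near equilibria.

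For dissipative evolution equations, linearization answers two basic questions about long-time behavior:

$\bullet$ The local question: Is a given equilibrium stable? For fractional equations, Cong, Doan, Siegmund and Tuan \cite{CDST} proved that the classical principle of linearized stability remains true.

$\bullet$ The global question: How many degrees of freedom survive in the long run? By linearizing along all orbits of an attractor, Mallet-Paret \cite{MP} and Ma\~n\'e \cite{Mane} showed that its dimension is finite for large classes of delay equations and parabolic equations, although their phase spaces are infinite-dimensional. See \cite{Zelik} for a survey.

Here we treat the global question for the equation
\begin{equation}\label{FDE}
{}^{C}D_{0+}^{\alpha}x(t)=f(x(t)),\qquad \alpha\in(0,1),
\end{equation}
where $f:\R^d\to\R^d$ has a locally $\gamma$-H\"older continuous derivative for some $\gamma\in(0,1]$. In general \eqref{FDE} does not generate a dynamical system on $\R^d$, see \cite{CT}. Doan and Kloeden \cite{DK1,DK3} showed that it generates a semigroup on a function space, and that this semigroup has an attractor if $f$ is dissipative; see also \cite{Kloeden}. Our main result, Theorem \ref{main}, says that such an attractor has infinite Hausdorff dimension \emph{whenever} it is chaotic, in the sense of positive topological entropy. Thus the conclusion of Mallet-Paret and Ma\~n\'e fails for every chaotic equation \eqref{FDE}, however close $\alpha$ is to one. We know of no earlier result that decides the question for any chaotic fractional system. Related work and the sources of our tools are described in Remark \ref{discussion}.

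The proof studies the entropy $H(\xi)$ carried by the frequencies below $\xi$. The fractional memory records the low frequencies of a long stretch of the past, and if the dimension is finite this forces $H(\xi)\to0$ as $\xi\to0$. On the other hand, linearization along typical orbits and an uncertainty principle show that finite dimension makes $H$ constant on $(0,\infty)$. Hence the entropy is zero.

Section 2 introduces invariant sets and proves three lemmas of complex analysis. Section 3 states and proves the main theorem. In Section 4 we rule out finite-dimensional models and give examples, including the fractional Lorenz system.

We use the following notation. The max norm on $\R^d$ is $|\cdot|$. Translations are $(T_\tau x)(t):=x(\tau+t)$, and $T:=T_1$. For $\xi\ge0$, let $\cS_\xi$ be the space of real Schwartz functions $\phi$ whose Fourier transform $\widehat\phi(\sigma)=\int e^{-i\sigma t}\phi(t)\,dt$ has compact support in $(-\xi,\xi)$. In particular $\cS_0=\{0\}$. Each $\phi\in\cS_\xi$ is entire, and
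\begin{equation}\label{PW}
|\phi(w)|\le C_\phi(1+|w|)^{-3}e^{\xi|\Im w|}.
\end{equation}
A bounded function $z$ \emph{has the gap} $\xi$ if $z*\phi=0$ for all $\phi\in\cS_\xi$. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}
Let $I^\alpha u(t):=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}u(s)\,ds$. A solution of \eqref{FDE} with $x(0)=x_0$ is a continuous function satisfying $x=x_0+I^\alpha f(x)$, see \cite{Diethelm}. We extend it by the constant $x_0$ to negative times.

For a continuous function $x$ that is bounded on $(-\infty,0]$, define its \emph{memory} by $Px(0):=x(0)$ and
\begin{equation}\label{P}
Px(t):=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\Big(\frac tr\Big)^{\alpha}\frac{x(-r)}{t+r}\,dr,\qquad t>0.
\end{equation}
The kernel is a probability density in $r$, and its logarithmic derivative in $t$ is at most $1/t$ in modulus. Hence $Px$ is continuous on $[0,\infty)$, and both $|Px(t)|$ and $t|(Px)'(t)|$ are bounded by $\sup_{s\le0}|x(s)|$. The beta integral
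\[
\frac{\sin\pi\alpha}{\pi}\int_0^b\Big(\frac tr\Big)^{\alpha}\frac{(b-r)^{\alpha-1}}{t+r}\,dr=(t+b)^{\alpha-1}
\]
and Fubini's theorem give, for a solution $x$ of \eqref{FDE} and $\tau\ge0$,
\[
PT_\tau x(t)=x_0+\frac1{\Gamma(\alpha)}\int_0^\tau(\tau+t-s)^{\alpha-1}f(x(s))\,ds.
\]
This is the state at time $\tau$ of the semigroup of \cite{DK1}. Consequently,
\begin{equation}\label{restart}
T_\tau x=PT_\tau x+I^\alpha f(T_\tau x)\qquad\hbox{on }[0,\infty).
\end{equation}

\begin{definition}
Let $\cK_R$ be the set of continuous functions $x:\R\to\R^d$ with $|x|\le R$ that satisfy \eqref{restart} for all $\tau\in\R$. We give it the topology of locally uniform convergence. A \emph{compact invariant set} of \eqref{FDE} is a nonempty closed subset $K$ of some $\cK_R$ with $TK=K$. Its \emph{entropy} is the topological entropy of $T|_K$.
\end{definition}

Using \eqref{restart} with $\tau=s-1$, we find for $x\in\cK_R$ and $s<t$ that
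\begin{equation}\label{holder}
|x(t)-x(s)|\le\Big(2R+3\max_{|p|\le R}|f(p)|\Big)|t-s|^\alpha.
\end{equation}
The same holds for a solution of \eqref{FDE} as long as it is bounded by $R$; take $\tau=\max(0,s-1)$. By the Arzel\`a--Ascoli theorem and dominated convergence, $\cK_R$ is compact. For the same reasons, if $\cB$ is a nonempty family of solutions bounded by $R$, then its \emph{limit set}
\[
\omega(\cB):=\bigcap_{n\ge0}\overline{\{T_\tau x:x\in\cB,\ \tau\ge n\}}
\]
is a compact invariant set.

We call $z:\R\to\R$ \emph{$M$-regular} if $|z|\le M$ and $|z(t)-z(s)|\le M|t-s|^\alpha$ for all $s,t$. Our first lemma recovers the past from the memory.

\begin{lemma}\label{inversion}
Let $z$ be $M$-regular. Then $Pz$ extends holomorphically to the upper half-plane. The extension is continuous up to $\R\setminus\{0\}$ and satisfies $|Pz(w)|\le C_\alpha M(1+|w|)$ and
\[
z(t)=-\frac{\Im\big(e^{-i\pi\alpha}Pz(t+i0)\big)}{\sin\pi\alpha}\qquad\hbox{for }t<0.
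\]
\end{lemma}
\begin{proof}
Up to a constant factor, $w^{-\alpha}Pz(w)$ is the Cauchy integral of $|s|^{-\alpha}z(s)$ over $(-\infty,0)$. The Plemelj--Privalov theorem gives continuous boundary values, and the jump relation reads
\[
e^{-i\pi\alpha}Pz(t+i0)-e^{i\pi\alpha}Pz(t-i0)=-2i\sin(\pi\alpha)\,z(t).
\]
The two terms on the left are complex conjugates, which proves the formula. The same theorem gives $|Pz(w)|\le C_\alpha M$ for $|w|=1$. For general $w$, apply this bound at $w/|w|$ to $z(|w|\,\cdot)$, which is $M(1+|w|)$-regular.
\end{proof}

We measure the distance of $x,y\in\cK_R$ by their futures alone:
\[
\rho(x,y):=\sup_{t\ge0}e^{-t}|x(t)-y(t)|.
\]
If $\rho(x,y)=0$, then $Px=Py$ by \eqref{restart}, so $x=y$ by Lemma \ref{inversion}. Thus $\rho$ is a continuous metric on the compact space $\cK_R$, and it induces its topology. \emph{The Hausdorff dimension $\dim_H$ refers to $\rho$.} On a compact invariant set of a Lipschitz ordinary differential equation, $\rho$ is H\"older equivalent to the Euclidean distance of initial values. Corollary \ref{model} transfers our result to other metrics.

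The next lemma is an uncertainty principle. Exponential smallness on one interval widens a spectral gap in a larger region, by an amount \emph{proportional} to the exponent.

\begin{lemma}\label{gain}
Let $M,\kappa>0$, $\xi\ge0$ and $1\le\ell\le L$. Put $\xi':=\xi+\kappa\ell/(10\pi L^2)$ and let $\phi\in\cS_{\xi'}$. There is a constant $C$ with the following property. Let $n\ge1$, and let $Z$ be holomorphic in the upper half-plane and continuous up to $\R\setminus\{0\}$, with
\[
|Z(w)|\le M(1+|w|)e^{-\xi\Im w}.
\]
If $|Z|\le Me^{-\kappa n}$ on an interval $J\subset[-Ln,Ln]$ of length $\ell n$, then $|(Z*\phi)(t)|\le C/n$ for $|t|\le Ln$.
\end{lemma}
\begin{proof}
The function $Z(w)e^{-i\xi w}/(\sqrt2M(w+i))$ is bounded by $1$ in the half-plane and by $e^{-\kappa n}$ on $J$. In the rectangle $|\Re w|\le2Ln$, $0<\Im w\le Ln$, the harmonic measure of $J$ is
\[
\frac1\pi\int_J\frac{\Im w}{|s-w|^2}\,ds\ge\frac{\ell\,\Im w}{10\pi L^2n}.
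\]
By the two-constants theorem, $|Z(w)|\le\sqrt2M(1+|w|)e^{-\xi'\Im w}$ in this rectangle. In the integral $\int_\R Z(w)\phi(t-w)\,dw$, replace the base of the rectangle by its other three sides. On the whole new contour, $|w-t|\ge Ln$ and hence $1+|w|\le3|w-t|$. By \eqref{PW} the integrand is at most $C|w-t|^{-2}$, and the assertion follows.
\end{proof}

For a function with a gap, both the positive-frequency part and the memory depend essentially only on nearby values.

\begin{lemma}\label{gap}
Let $M,\xi_0>0$. There are $C,\kappa>0$ such that every $M$-regular function $z$ with a gap $\xi\ge\xi_0$ can be written as $z=2\Re Z$, where $Z$ is holomorphic in the upper half-plane, continuous up to $\R$, and $|Z(w)|\le Ce^{-\xi\Im w}$. Moreover, for $n\ge1$:
\begin{itemize}
\item[(i)] If $|z|\le e^{-n}$ on $[t-n,t+n]$, then $|Z(t+iy)|\le Ce^{-\kappa(n+y)}$ for all $y\ge0$.
\item[(ii)] If $|z|\le e^{-n}$ on $[-2n,0]$, then $|Pz|\le Ce^{-\kappa n}$ on $[0,\infty)$.
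\end{itemize}
\end{lemma}
\begin{proof}
Choose a Schwartz function $\psi$ such that $\widehat\psi$ is real and supported in $[\frac12,2]$, and $\sum_{j\in\Z}\widehat\psi(2^{-j}\sigma)=1$ for $\sigma>0$. Put $Z:=\sum_jz*2^j\psi(2^j\cdot)$. The terms with $2^{j+1}<\xi_0$ vanish, and the $j$th term is bounded by $C2^{-j\alpha}$ because $\int\psi=0$. So $Z$ is bounded and continuous, its Fourier transform is supported in $[\xi,\infty)$, and $Z+\overline Z=z$. The Poisson integral of $e^{-i\xi t}Z(t)$ is therefore bounded and holomorphic. This gives the extension of $Z$.

(i) We may assume $t=0$. In the lower half-plane put $Z(w):=-\overline{Z(\overline w)}$, so that $Z$ jumps by $z$ across $\R$. Let $g(w):=\exp(-\xi_0w^2/n)$, and let $Q$ be the rectangle $|\Re w|\le n$, $|\Im w|\le n/2$. On $\partial Q$ we have $|Zg|\le Ce^{-\xi_0n/4}$. For $0<y\le n/4$, Cauchy's formula in the two halves of $Q$ gives
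\[
2\pi i\,(Zg)(iy)=\int_{\partial Q}\frac{(Zg)(w)}{w-iy}\,dw+\int_{-n}^n\frac{(zg)(s)}{s-iy}\,ds.
\]
The first integral is $O(e^{-\xi_0n/4})$. The second is $O(ne^{-n/2})$, since $|\int_{-n}^n(s-iy)^{-1}ds|\le\pi$ and
\[
|(zg)(s)-(zg)(0)|\le\min(2e^{-n},C|s|^\alpha)\le Ce^{-n/2}|s|^{\alpha/2}.
\]
As $g(iy)\ge1$, this proves (i) for $y\le n/4$. For $y>n/4$, use $|Z(iy)|\le Ce^{-\xi_0y}$.

(ii) The part $r<n$ of the integral \eqref{P} contributes at most $e^{-n}$. The rest is a constant multiple of
\[
\Re\int_n^\infty\Big(\frac tr\Big)^\alpha\frac{Z(-r)}{t+r}\,dr.
\]
The integrand is holomorphic and $O(|r|^{-1-\alpha})$ in the quadrant $\Re r>n$, $\Im r<0$. So we may integrate along $r=n-iy$, $y\ge0$, instead. There $|(t/r)^\alpha/(t+r)|\le1$, and (i) at the point $-n$ gives the claim.
\end{proof}

\section{Infinite Dimension of Chaotic Invariant Sets}
We write $h_\mu(T)$ for the Kolmogorov--Sinai entropy of an invariant probability measure $\mu$. The facts from entropy theory that we use can be found in \cite{Down}.

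\begin{theorem}[Positive Entropy Implies Infinite Dimension]\label{main}
Let $\alpha\in(0,1)$, let $f:\R^d\to\R^d$ have a locally H\"older continuous derivative, and let $K$ be a compact invariant set of \eqref{FDE}.
\begin{itemize}
\item[(i)] If $\mu$ is an ergodic $T$-invariant probability measure on $K$ with $h_\mu(T)>0$, then $\dim_HE=\infty$ for every Borel set $E\subset K$ with $\mu(E)>0$.
\item[(ii)] If $K$ has positive entropy, then $\dim_HK=\infty$.
\end{itemize}
\end{theorem}

The proof rests on two preparations:
\begin{itemize}
\item Linearization along typical orbits. We show that exponentially close solutions with the same coarse itinerary can be split into few groups, each of which stays exponentially close for a very long time.
\item A lower bound for the dimension. We show that the dimension is large if closeness in $\rho$ nearly determines some frequency bands on long time intervals, and these bands carry entropy.
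\end{itemize}
Throughout this section we fix $K\subset\cK_R$ and an ergodic measure $\mu$ on $K$. After a cutoff outside $\{|p|\le R\}$, we may assume that $f$ has compact support. For a finite partition $\cY$ of $K$ and a bounded interval $J$, we put $\cY^J:=\bigvee_{i\in J\cap\Z}T^{-i}\cY$. The atom of $\cY$ containing $x$ is $\cY(x)$. A sequence of measurable sets $G_n$ is \emph{typical} if almost every point lies in $G_n$ for all large $n$.

\subsection{Linearization along typical orbits}
Let $X$ be the separable Banach space of continuous functions $h:[0,\infty)\to\R^d$ with $h(t)=o(t)$ as $t\to\infty$, with the norm $\|h\|:=\sup_{t\ge0}|h(t)|/(1+t)$. The map $P:K\to X$ is continuous, and $\|Px\|\le R$. For $h\in X$, let $u_h$ solve $u=h+I^\alpha f(u)$ on $[0,1]$, and define
\[
(Sh)(t):=h(1+t)+\frac1{\Gamma(\alpha)}\int_0^1(1+t-s)^{\alpha-1}f(u_h(s))\,ds.
\]
Equation \eqref{restart} with $\tau=0$ and $\tau=1$ shows that $SP=PT$ on $K$.

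The map $u\mapsto u-I^\alpha f(u)$ on $C([0,1],\R^d)$ has a bounded, $\gamma$-H\"older derivative. The inverse of this derivative is uniformly bounded by the fractional Gronwall inequality \cite[Lemma 6.19]{Diethelm}. Hence $h\mapsto u_h$ and $S$ have bounded, $\gamma$-H\"older derivatives. By the chain rule there is $C_0>1$ such that
\begin{equation}\label{smooth}
\begin{gathered}
\|DS^\tau(h)\|\le C_0^\tau,\qquad\|DS^\tau(h)-DS^\tau(h')\|\le C_0^\tau\|h-h'\|^\gamma,\\
\max_{[0,1]}|x-y|\le C_0\|Px-Py\|
\end{gathered}
\end{equation}
for all integers $\tau\ge1$, all $h,h'\in X$ and all $x,y\in K$. The variational equation along $x$ is represented by the cocycle $\cL_x^\tau:=DS^\tau(Px)$.

\begin{lemma}\label{MET}
For every $\eta>0$ there are $c\in(0,\eta)$ and, on an invariant set of full measure, a measurable splitting $X=X_x^+\oplus X_x^-$ into closed subspaces with the following properties. The dimension of $X^+_x$ is finite and constant, $\cL_x^1X_x^\pm\subset X_{Tx}^\pm$, and for all sufficiently large $\tau$, depending on $x$,
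\begin{equation}\label{dich}
\|\cL_x^\tau v\|\ge(e^{c\tau}+1)\|v\|\ \hbox{ on }X_x^+,\qquad
\|\cL_x^\tau v\|\le(e^{c\tau}-1)\|v\|\ \hbox{ on }X_x^-.
\end{equation}
\end{lemma}
\begin{proof}
The integral operator in the definition of $S$ is compact from $C([0,1],\R^d)$ to $X$. So $\cL_x^\tau$ is the sum of a compact operator and the shift by $\tau$, whose norm is at most $1+\tau$. The exponential growth rate $\kappa^*$ of the measure of noncompactness of $\cL_x^\tau$ is therefore at most $0$. Let $\lambda^*$ be the almost sure growth rate of $\|\cL_x^\tau\|$. If $\lambda^*\le0$, take $X_x^+=\{0\}$.

Otherwise we use the multiplicative ergodic theorem of Gonz\'alez-Tokman and Quas \cite{GTQ}. It applies to a strongly measurable cocycle on a separable Banach space over an invertible ergodic base, with integrable $\log^+\|\cL^1_x\|$ and $\lambda^*>\kappa^*$. It states that the Lyapunov exponents above $\kappa^*$ can accumulate only at $\kappa^*$, and that each has a finite-dimensional, measurable, equivariant space of vectors growing at exactly that rate. The sum of finitely many leading spaces has a closed, measurable, equivariant complement. On it all vectors grow at most at the next exponent, or at the rate $\kappa^*$ if there is none.

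Choose $c\in(0,\eta)$ that is not an exponent. Let $X^+_x$ be the sum of the spaces with exponents above $c$, and let $X_x^-$ be its complement. The rates are uniform over unit vectors, on $X_x^+$ by the finite-dimensional theorem of Oseledets and on $X_x^-$ by the uniform boundedness principle. This gives \eqref{dich}.
\end{proof}

In the next proposition it is essential that the exponents in $e^{-10n}$, $e^n$ and $e^{-n}$ do not depend on $A$.

\begin{proposition}\label{groups}
Let $q,A$ be positive integers. There are an integer $A'>A$, a finite Borel partition $\cY_0$ of $K$ and a typical sequence $G_n$ such that the following holds for large $n$. Suppose that $U\subset G_n$ lies in one atom of $\cY_0^{[qn,(q+A')n)}$ and that $PT^{qn}U$ has diameter at most $e^{-10n}$ in $X$. Then $U$ is a union of at most $e^n$ sets $V$ such that
\[
|x(t)-y(t)|\le e^{-n}\qquad\hbox{for }x,y\in V,\quad qn\le t\le(q+A)n.
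\]
\end{proposition}
\begin{proof}
\emph{Step 1: Choice of constants.} Apply Lemma \ref{MET} with $\eta=1/A$, and choose $A'$ with $7\le cA'\le8$. There are a Borel set $\Lambda$ of positive measure and integers $N,b\ge1$ such that, for $x\in\Lambda$, both projections of the splitting have norm at most $b$ and \eqref{dich} holds for all $\tau\ge N$. For $x\in\Lambda$ and $v=v^++v^-$, put $|v|_x:=\max(\|v^+\|,\|v^-\|)$. Then $\frac12\|v\|\le|v|_x\le b\|v\|$.

Choose $\theta\in(0,1)$ with $2bC_0\theta^\gamma\le1$. Since $\dim X_x^+$ is a finite constant, there is $C_1>1$ such that, for every $\tau\ge1$, the ball of radius $bR$ in $X^+_x$ can be cut into at most $C_1^\tau$ pieces of diameter at most $\theta^\tau/2$. Choose $\delta\in(0,\frac12)$ with
\[
\max(C_0,C_1,1/\theta)^\delta\le e^{1/2}.
\]
Let $r(x):=\min\{i\ge0:T^ix\in\Lambda\}$, and take $N_1\ge N$ with $\mu(r\ge N_1)<\delta/(2(q+A'))$. Let $G_n$ consist of those $x$ for which $r(T^ix)\ge N_1$ holds for at most $\delta n/2$ integers $i\in[0,(q+A')n)$. This sequence is typical by Birkhoff's theorem. Let $\cY_0$ be a refinement of $\{\Lambda,K\setminus\Lambda\}$ whose atoms have $P$-images of diameter at most $\theta^{4N_1}$.

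\emph{Step 2: Return times.} All points of $U$ visit $\Lambda$ at the same times in $[qn,(q+A')n)$. Let $t_0$ be the first of these times, and let $t_{j+1}$ be the first one that is at least $t_j+N$. This defines $t_0<\dots<t_k$. Put $\tau_j:=t_{j+1}-t_j$ for $j<k$.

The times $t_j$ cut the interval into pieces. A piece of length $\tau>4N_1$ contains at least $\tau-N-N_1\ge\tau/2$ integers $i$ with $r(T^ix)\ge N_1$. Hence the pieces longer than $4N_1$ have total length at most $\delta n$. In particular, for large $n$, the time $t_0$ exists and every piece has length at most $\delta n$.

\emph{Step 3: A cone estimate.} Call $V\subset U$ \emph{tight at $j$} if $PT^{t_j}V$ has diameter at most $\theta^{\tau_j}$. Let $x,y,y'\in V$ and $v_j:=PT^{t_j}y-PT^{t_j}y'$. We decompose and measure $v_j$ at the point $T^{t_j}x$, and omit this point from the notation. By \eqref{smooth},
\[
|v_0|\le bC_0^{\delta n}e^{-10n}\le be^{-19n/2}.
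\]
If $V$ is tight at $j$, the mean value theorem and \eqref{smooth} give
\[
|v_{j+1}-\cL^{\tau_j}_{T^{t_j}x}v_j|\le2b\,(C_0\theta^\gamma)^{\tau_j}|v_j|\le|v_j|.
\]
Call $v_j$ \emph{unstable} if $|v_j|=\|v_j^+\|$. By \eqref{dich}, we always have $\|v_{j+1}^-\|\le e^{c\tau_j}|v_j|$. If $v_j$ is unstable, then also $\|v_{j+1}^+\|\ge e^{c\tau_j}|v_j|$, so $v_{j+1}$ is unstable. Consequently, if $V$ is tight at $0,\dots,j-1$, then
\begin{equation}\label{alt}
v_j\hbox{ is unstable}\qquad\hbox{or}\qquad|v_j|\le be^{c(t_j-t_0)-19n/2}\le be^{-3n/2}.
\end{equation}

\emph{Step 4: Subdivision.} Starting from $U$, we make our sets tight at $j=0,\dots,k-1$ in turn. Let $V$ be tight at $0,\dots,j-1$. If $\tau_j\le4N_1$, then $V$ is tight at $j$ by the choice of $\cY_0$.

Otherwise fix $x\in V$. Cut $V$ into at most $C_1^{\tau_j}$ parts, on each of which the $X^+_{T^{t_j}x}$-component of $PT^{t_j}y$ varies by at most $\theta^{\tau_j}/2$. For large $n$ we have $be^{-3n/2}\le\theta^{\delta n}/2\le\theta^{\tau_j}/2$. So in both cases of \eqref{alt}, two points of the same part satisfy $\|v_j\|\le2|v_j|\le\theta^{\tau_j}$. Thus every part is tight at $j$. In total we obtain at most $C_1^{\delta n}\le e^n$ sets.

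\emph{Step 5: Conclusion.} Let $V$ be one of the final sets, and let $t_j\le(q+A)n$. If $v_j$ is not unstable, then $|v_j|\le be^{-17n/2}$ by \eqref{alt}, since $cA\le1$. If $v_j$ is unstable, then
\[
|v_j|\le e^{-c(t_k-t_j)}|v_k|\le2bR\,e^{-c(A'-A-\delta)n}\le2bR\,e^{-11n/2}.
\]
Every integer in $[qn,(q+A)n]$ comes at most $\delta n$ steps after $qn$ or after such a $t_j$. The assertion now follows from \eqref{smooth}.
\end{proof}

\subsection{A lower bound for the dimension}
For $\xi\ge0$, choose a sequence $(\phi_k)$ that is $L^1$-dense in $\{\phi\in\cS_\xi:\|\phi\|_{L^1}\le1\}$, and put
\[
\rho_\xi(x,y):=\sum_{k\ge1}2^{-k}\big|((x-y)*\phi_k)(0)\big|.
\]
This is a continuous pseudometric on $K$. Since $\cS_\xi$ is translation invariant, $\rho_\xi(x,y)=0$ if and only if $x-y$ has the gap $\xi$. We call the classes of this relation \emph{$\xi$-fibers}. They form a compact metric space $K_\xi$, on which $T$ induces a homeomorphism.

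Let $\cF_\xi$ be the corresponding invariant $\sigma$-algebra on $K$, and let $H(\xi)\in[0,\infty]$ be the entropy of this factor of $\mu$. The $\cF_\xi$ increase with $\xi$ and together generate the Borel sets. So $H$ is nondecreasing and
\begin{equation}\label{Hlimit}
H(0)=0,\qquad\lim_{\xi\to\infty}H(\xi)=h_\mu(T).
\end{equation}
Write $h(\cY|\cF_\xi)$ for the conditional entropy rate of a finite partition $\cY$. For $\xi'>\xi$, let $H(\xi,\xi')$ be its supremum over all finite $\cF_{\xi'}$-measurable $\cY$. By the Abramov--Rokhlin formula,
\begin{equation}\label{AR}
H(\xi')=H(\xi)+H(\xi,\xi').
\end{equation}
Below, a \emph{window} is a bounded half-open interval $J$ with integer endpoints, and $nJ$ is its dilate by $n$. Disjoint windows carry asymptotically independent information:

\begin{lemma}\label{windows}
Let $\mu_x$ be the conditional measure of $\mu$ on the $\xi$-fiber of $x$. Let $J_0,\dots,J_m$ be disjoint windows, let $\cY_0,\dots,\cY_m$ be finite partitions, and put $h_j:=h(\cY_j|\cF_\xi)$ and $\cW_n:=\bigvee_j\cY_j^{nJ_j}$. Then for almost every $x$,
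\[
\mu_x\big(\cY_j^{nJ_j}(x)\big)=e^{-n|J_j|h_j+o(n)},\qquad
\mu_x(\cW_n(x))\le e^{-n\sum_j|J_j|h_j+o(n)}.
\]
\end{lemma}
\begin{proof}
The first relation is the conditional Shannon--McMillan--Breiman theorem, whose usual proof works for any window. Indeed, let $g_r$ be the conditional information of $\cY_j$ given $\cY_j^{[1,r]}\vee\cF_\xi$. Then
\[
-\log\mu_x\big(\cY_j^{[a,b)}(x)\big)=\sum_{a\le i<b}g_{b-1-i}(T^ix).
\]
The $g_r$ converge almost everywhere to a function $g$ with integral $h_j$, and $\sup_rg_r$ is integrable. It remains to apply Birkhoff's theorem on $nJ_j$ to $g$ and to $\sup_{r\ge r_0}|g_r-g|$, and to let $r_0\to\infty$.

For the second relation, add windows carrying the trivial partition until $J:=\bigcup_jJ_j$ is a window. Put $\cY:=\bigvee_j\cY_j$ and
\[
Q_n(x):=\frac{\mu_x(\cW_n(x))}{\mu_x(\cY^{nJ}(x))}\prod_j\frac{\mu_x(\cY^{nJ_j}(x))}{\mu_x(\cY_j^{nJ_j}(x))}.
\]
To integrate $Q_n$ over a fiber, sum first over the atoms of each $\cY^{nJ_j}$ inside a given atom of $\cY_j^{nJ_j}$, and then over the atoms of $\cW_n$. This gives $\int Q_n\,d\mu\le1$. By the Borel--Cantelli lemma, $Q_n(x)\le n^2$ for almost every $x$ and all large $n$. Now apply the first relation to all factors except $\mu_x(\cW_n(x))$. The contributions of $\cY$ cancel, and the claim follows.
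\end{proof}

\begin{proposition}\label{dimension}
Let $\xi\ge0$, $B>0$ and $\xi_1,\dots,\xi_m>\xi$. Let $J_0,\dots,J_m$ be disjoint windows, $\cY_0$ a finite partition, $G_n$ a typical sequence, and $\eps_n\to0$. Assume the following for large $n$. Every $U\subset G_n$ which lies in one $\xi$-fiber and in one atom of $\cY_0^{nJ_0}$, and has $\rho$-diameter at most $e^{-Bn}$, is a union of at most $e^n$ sets $V$ with
\begin{equation}\label{determined}
\rho_{\xi_j}(T^ix,T^iy)\le\eps_n\qquad\hbox{for }x,y\in V,\quad1\le j\le m,\quad i\in nJ_j\cap\Z.
\end{equation}
Then every Borel set $E$ with $\mu(E)>0$ satisfies
\[
\sum_{j=1}^m|J_j|\,H(\xi,\xi_j)\le B\dim_HE+4.
\]
\end{proposition}
\begin{proof}
For $1\le j\le m$, let $\cY_j$ be a finite Borel partition of $K_{\xi_j}$, regarded as a partition of $K$. We use the notation of Lemma \ref{windows} and put $s:=\sum_{j\ge1}|J_j|h_j$.

Choose compact subsets of the atoms of $\cY_j$ in $K_{\xi_j}$ such that the complement $N_j$ of their union has measure less than $\delta$. For large $n$ these compact sets are more than $\eps_n$ apart. So if $V$ satisfies \eqref{determined} and $i\in nJ_j$, all points of $T^iV\setminus N_j$ lie in one atom of $\cY_j$. Consider the points $x\in V$ with
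\begin{equation}\label{frequency}
\#\{i\in nJ_j\cap\Z:T^ix\in N_j\}\le\delta n|J_j|,\qquad1\le j\le m.
\end{equation}
Their $\cY_j$-itineraries on $nJ_j$ differ from one fixed word in at most $\delta n|J_j|$ places. Fix $\delta$ so small, depending only on the partitions and windows, that these points meet at most $e^n$ atoms of $\bigvee_{j\ge1}\cY_j^{nJ_j}$.

Let $G$ be the set of $x\in E$ such that for all $n\ge n_0$ we have $x\in G_n$, \eqref{frequency} holds, and
\[
\mu_x\big(\cY_0^{nJ_0}(x)\big)\ge e^{-n(|J_0|h_0+1)},\qquad
\mu_x(\cW_n(x))\le e^{-n(|J_0|h_0+s-1)}.
\]
By Birkhoff's theorem and Lemma \ref{windows}, $\mu(G)>0$ if $n_0$ is large. Choose a $\xi$-fiber $\Phi$ whose conditional measure $\nu$ satisfies $\nu(G\cap\Phi)>0$. The set $G\cap\Phi$ meets at most $e^{n(|J_0|h_0+1)}$ atoms of $\cY_0^{nJ_0}$. Hence, for large $n$, every closed set $F$ of $\rho$-diameter at most $e^{-Bn}$ satisfies
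\[
\nu(F\cap G)\le e^{n(|J_0|h_0+1)}\cdot e^n\cdot e^n\cdot e^{-n(|J_0|h_0+s-1)}=e^{-n(s-4)}.
\]
The mass distribution principle gives $B\dim_HE\ge s-4$. Finally, take the supremum over $\cY_1,\dots,\cY_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the variational principle, (ii) follows from (i). To prove (i), suppose that $\mu(E)>0$ and $\Delta:=\dim_HE<\infty$. We show that $h_\mu(T)=0$.

Below, $z$ denotes any component of a difference $x-y$ with $x,y\in K$. By \eqref{holder}, all such $z$ are $M$-regular for one $M$. To verify \eqref{determined}, it suffices to show that $|z*\phi|\le C_\phi/n$ on $nJ_j$ for each $\phi\in\cS_{\xi_j}$, with $C_\phi$ independent of $x$, $y$ and $n$.

\emph{Step 1: $H(\xi)\to0$ as $\xi\to0$.} Let $A$ be a positive integer, $J_1:=[-A-1,-1)$ and $\xi_1:=1/(20\pi(A+1)^2)$. If $\rho(x,y)\le e^{-2n}$, then $|x-y|\le e^{-n}$ on $[0,n]$. By \eqref{restart},
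\[
|Pz|\le C(1+n^\alpha)e^{-n}\le Ce^{-n/2}\qquad\hbox{on }[0,n].
\]
By Lemma \ref{inversion}, we may apply Lemma \ref{gain} to the extension $Z$ of $Pz$, with $\xi=0$, $\kappa=\frac12$, $\ell=1$ and $L=A+1$. So $|Z*\phi|\le C_\phi/n$ on $nJ_1$ for $\phi\in\cS_{\xi_1}$.

The function $z+\Im(e^{-i\pi\alpha}Z)/\sin\pi\alpha$ vanishes on $(-\infty,0)$ and is uniformly bounded on $(0,\infty)$. By \eqref{PW}, its convolution with $\phi$ is $O(n^{-2})$ on $(-\infty,-n]$. Thus $|z*\phi|\le C_\phi/n$ on $nJ_1$. Proposition \ref{dimension} applies with $\xi=0$, $B=2$, $m=1$, $J_0=[0,1)$, trivial $\cY_0$, $G_n=K$ and $V=U$. It gives
\[
H(\xi_1)\le(2\Delta+4)/A.
\]
Since $A$ is arbitrary, the claim follows.

\emph{Step 2: For each $\xi_0>0$ there are $a,B>0$ such that}
\begin{equation}\label{key}
\sum_{j=1}^\infty2^j\,H(\xi,\xi+a2^{-j})\le B\Delta+4\qquad\hbox{for all }\xi\ge\xi_0.
\end{equation}
Take $\kappa$ from Lemma \ref{gap} and an integer $k$ with $\kappa k>10$. Put
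\[
q:=2k,\qquad B:=3k,\qquad a:=\frac{\kappa}{10\pi(q+2)^2}.
\]
Fix $\xi\ge\xi_0$ and $m\ge1$. Let $A'$, $\cY_0$ and $G_n$ be given by Proposition \ref{groups} for this $q$ and $A=2^m+2$. Put
\[
J_0:=[q,q+A'),\qquad J_j:=[-2^{j+1},-2^j),\qquad\xi_j:=\xi+a2^{-j}\qquad(1\le j\le m).
\]
Let $U$ be as in Proposition \ref{dimension}. For $x,y\in U$, the difference $x-y$ has the gap $\xi$ and is bounded by $e^{-kn}$ on $[0,2kn]$. Lemma \ref{gap}(ii), with $kn$ in place of $n$, gives for large $n$
\[
\|PT^{qn}x-PT^{qn}y\|\le Ce^{-\kappa kn}\le e^{-10n}.
\]
So by Proposition \ref{groups}, $U$ is a union of at most $e^n$ sets $V$ such that $|z|\le e^{-n}$ on $[qn,(q+A)n]$ for $x,y\in V$.

Write $z=2\Re Z$ as in Lemma \ref{gap}. By part (i) of that lemma,
\[
|Z|\le Ce^{-\kappa n}\qquad\hbox{on }[(q+1)n,(q+1+2^j)n],\quad1\le j\le m.
\]
Apply Lemma \ref{gain} to this interval with $\ell=2^j$ and $L=(q+2)2^j$. Then $\xi'=\xi_j$ and $J_j\subset[-L,L]$, so \eqref{determined} holds. Proposition \ref{dimension} now bounds the sum of the first $m$ terms of \eqref{key} by $B\Delta+4$. Since $a$ and $B$ depend on neither $m$ nor $\xi$, this proves \eqref{key}.

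\emph{Step 3: Integration over the frequency.} By Step 1, $H(2\xi_0)<\infty$ for small $\xi_0$. The first term of \eqref{key} and \eqref{AR} then show that $H$ is finite everywhere. So $H(\xi,\xi')=H(\xi')-H(\xi)$. Let $\xi^*>2\xi_0$. For $0<s\le\xi_0$, monotonicity gives
\[
\int_{\xi_0}^{\xi^*}\big(H(\xi+s)-H(\xi)\big)\,d\xi=\int_{\xi^*}^{\xi^*+s}H-\int_{\xi_0}^{\xi_0+s}H\ \ge\ s\big(H(\xi^*)-H(2\xi_0)\big).
\]
Integrate \eqref{key} over $[\xi_0,\xi^*]$. The result is a convergent series in which all but finitely many terms are at least $a(H(\xi^*)-H(2\xi_0))$. Therefore $H(\xi^*)=H(2\xi_0)$. Let $\xi^*\to\infty$ and then $\xi_0\to0$. By \eqref{Hlimit} and Step 1, we obtain $h_\mu(T)=0$.
\end{proof}

\begin{remark}[Related papers and ideas]\label{discussion}
The closest results on fractional attractors that we know are the existence theorem in \cite{DK3} and the description for triangular vector fields in \cite{DK2}. The map $S$ is the time-one map of the semigroup of \cite{DK1}, which goes back to Miller and Sell.
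\begin{itemize}
\item \emph{Why one may expect the theorem.} Cong, Doan and Tuan \cite{CDT} proved that nontrivial solutions of bounded linear Caputo systems have nonnegative Lyapunov exponents. In the dimension formulas of Ledrappier and Young \cite{LY}, entropy is divided by contraction rates. Badii et al.\ \cite{Badii} observed that slow linear filters raise the dimension of chaotic signals. These facts suggest Theorem \ref{main}, but the theory of \cite{LY} does not apply here. The set $K$ need not lie on a finite-dimensional manifold, and the noncompact part of the linearization does not contract.
\item \emph{Borrowed tools.} Radii that decrease exponentially with the return time, as in Proposition \ref{groups}, come from Ma\~n\'e's proof of Pesin's formula \cite{ManePesin}. Lemma \ref{gain} adapts the harmonic measure argument behind the gap theorems of Levinson and Beurling, see \cite{Koosis}. The likelihood ratio argument in Lemma \ref{windows} is as in \cite{AC}. Lemma \ref{shadow} below is a version of inverse shadowing, cf.\ \cite{KO}.
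\end{itemize}
\end{remark}

\section{Applications}
We first show that the conclusion does not depend on how the state of the system is represented.

\begin{corollary}\label{model}
Let $K$ be a compact invariant set of \eqref{FDE} with positive entropy. Let $(Y,d_Y)$ be a metric space, and let $p\mapsto x_p$ map $Y$ onto $K$. Suppose that for some $C,\beta,\sigma>0$,
\[
|x_p(t)-x_{p'}(t)|\le Ce^{\beta t}d_Y(p,p')^\sigma\qquad\hbox{for all }p,p'\in Y,\ t\ge0.
\]
Then $Y$ has infinite Hausdorff dimension.
\end{corollary}
\begin{proof}
We may assume $\beta\ge1$. Interpolation with $|x_p-x_{p'}|\le2R$ gives $\rho(x_p,x_{p'})\le Cd_Y(p,p')^{\sigma/\beta}$. A H\"older image of a space of finite Hausdorff dimension has finite Hausdorff dimension, so the claim follows from Theorem \ref{main}.
\end{proof}

By the fractional Gronwall inequality, the corollary applies to $Y=PK$ with the metric
\[
\sum_{n\ge1}2^{-n}\frac{\max_{[0,n]}|h-h'|}{1+\max_{[0,n]}|h-h'|}
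\]
of \cite{DK1}. So every attractor of the Doan--Kloeden semigroup that contains $PK$ has infinite Hausdorff dimension. The corollary also shows that the solutions in $K$ cannot all be obtained by one H\"older observation of a Lipschitz semiflow on a set of finite Hausdorff dimension. This excludes Lipschitz ordinary differential equations in any number of variables, and finite-dimensional inertial manifolds.

Numerical plots show the projection $\{x(0):x\in K\}\subset\R^d$, whose dimension is of course at most $d$. By Corollary \ref{model}, this number does not count the degrees of freedom: no finite list of values $x(t_1),\dots,x(t_N)$ determines $x\in K$ in a H\"older continuous way. Approximation to a fixed accuracy by finite-dimensional models is not excluded.

It remains to exhibit equations with positive entropy. For this we use the following lemma.

\begin{lemma}\label{shadow}
Let $g$ be a compactly supported $C^1$ vector field with flow $\psi_t$. Let $\Sigma$ be a compact hyperbolic set without equilibria and with positive entropy, and put $R_0:=2+\max_{p\in\Sigma}|p|$. There are $\tau,\delta,\eps_0>0$ with the following property. Let $W_p(t)$ be jointly continuous in $|p|\le R_0$ and $t\ge0$, with $W_p(0)=p$. Suppose that
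\begin{equation}\label{pseudo}
|W_p(t+s)-\psi_s(W_p(t))|\le\delta\qquad\hbox{for }0\le s\le\tau+1
\end{equation}
whenever $|W_p|\le R_0$ on $[0,t]$. Then for all large $n$ there are $2^n$ curves $W_p$, bounded by $R_0$ on $[0,\infty)$, any two of which differ by at least $\eps_0$ somewhere on $[1,(\tau+1)n]$.
\end{lemma}
\begin{proof}
Choose $\tau\ge2$ so large that $D\psi_\tau$ expands unstable vectors and contracts stable vectors by a factor of at least $2$, and that $\psi_\tau|_\Sigma$ has entropy larger than $\log8$. For some $\eps_0>0$ and all large $n$, there are $8^n$ orbits $p_i=\psi_{i\tau}(p_0)$ in $\Sigma$ that are $2\eps_0$-separated over $1\le i\le n$.

Fix one of these orbits. Write vectors at $p_i$ as $e=e^u+e^s+e^cg(p_i)$, and put $\|e\|:=\max(|e^u|,|e^s|,|e^c|)$. For an unstable vector $a$ at $p_0$ with $|a|\le\eps$, let $W:=W_{p_0+a}$ and
\[
t_0:=0,\qquad e_i:=W(t_i)-p_i,\qquad t_{i+1}:=t_i+\tau-[e_i^c],
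\]
where $[\,\cdot\,]$ is truncation to $[-\eps,\eps]$. Put $r_i:=e_{i+1}-D\psi_\tau(p_i)(e_i^u+e_i^s)$. Choose first $\eps$ and then $\delta$ small. If $\|e_i\|\le\eps$ and $|W|\le R_0$ on $[0,t_i]$, then \eqref{pseudo} gives $|W|\le R_0$ on $[0,t_{i+1}]$ and $\|r_i\|\le o(\eps)+C\delta\le\eps/2$.

Let $\tilde r_i$ be the radial retraction of $r_i$ to the ball $\|e\|\le\eps/2$. By Brouwer's theorem, the continuous map
\[
a\mapsto-\sum_{i\ge0}D\psi_{(i+1)\tau}(p_0)^{-1}\tilde r_i^{\,u}
\]
has a fixed point. For this $a$, the sequence $\tilde e_0:=a$, $\tilde e_{i+1}:=D\psi_\tau(p_i)(\tilde e_i^u+\tilde e_i^s)+\tilde r_i$ satisfies $\|\tilde e_i\|\le\eps$, by summing geometric series. Induction gives $e_i=\tilde e_i$ for all $i$, and $|W|\le R_0$.

Given $\lfloor t_i/\eps\rfloor$, there are at most four possible values of $\lfloor t_{i+1}/\eps\rfloor$. So at least $2^n$ of our curves share these integers for $i\le n$. For any two of them, \eqref{pseudo} gives $|W(t_i)-W'(t_i)|\ge2\eps_0-C\eps-\delta\ge\eps_0$ for some $1\le i\le n$.
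\end{proof}

\begin{theorem}\label{examples}
In each of the following cases, \eqref{FDE} has a uniformly bounded family of solutions whose limit set has positive entropy and infinite Hausdorff dimension.
\begin{itemize}
\item[(i)] The equation $\dot x=f(x)$ has a hyperbolic periodic orbit with a transverse homoclinic orbit, and $\alpha<1$ is sufficiently close to $1$. This includes the Lorenz field
\[
f(x)=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big).
\]
\item[(ii)] The order $\alpha\in(0,1)$ is arbitrary, and $f$ is a suitable smooth field on $\R^6$.
\end{itemize}
\end{theorem}
\begin{proof}
It suffices to find a uniformly bounded family $\cB$ of solutions that contains, for all large $n$, $2^n$ solutions separated by a fixed amount on $[0,Cn]$. Indeed, the closure $\Omega$ of all forward translates of $\cB$ is then compact by \eqref{holder}, and $T|_\Omega$ has positive entropy. Every invariant measure on $\Omega$ is carried by $\bigcap_nT^n\Omega=\omega(\cB)$. So $\omega(\cB)$ has positive entropy, and Theorem \ref{main} applies.

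(i) The Birkhoff--Smale theorem provides a set $\Sigma$ as in Lemma \ref{shadow}. Let $g$ be a compactly supported field equal to $f$ on $\{|p|\le R_0\}$, and let $W_p$ solve ${}^CD^\alpha_{0+}W=g(W)$, $W(0)=p$. Suppose that $|W_p|\le R_0$ on $[0,t]$. Splitting \eqref{P} at $r=r_0$ and using \eqref{holder}, we get
\[
|PT_tW_p(s)-W_p(t)|\le Cr_0^\alpha+2R_0\,\frac{\sin\pi\alpha}{\pi\alpha}\Big(\frac s{r_0}\Big)^\alpha,
\]
with $C$ independent of $\alpha$. Since $r_0$ is arbitrary, the left side tends to $0$ as $\alpha\to1$, uniformly in $p$, $t$ and $s\le\tau+1$. Also $s^{\alpha-1}/\Gamma(\alpha)\to1$ in $L^1(0,\tau+1)$. Hence \eqref{restart} gives
\[
W_p(t+s)=W_p(t)+\int_0^sg(W_p(t+r))\,dr+o(1)
\]
uniformly, and Gronwall's inequality gives \eqref{pseudo} for $\alpha$ close to $1$. The curves provided by Lemma \ref{shadow} are bounded by $R_0$, so they solve \eqref{FDE}.

The Lorenz flow has a singular-hyperbolic attractor by Tucker's theorem \cite{Tucker}. Such an attractor contains a hyperbolic periodic orbit with transverse homoclinic orbits, see \cite{AP}.

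(ii) Put $\lambda:=e^{i\pi\alpha/2}$ and $b:=i/(\alpha\lambda)$. The asymptotic expansion of the Mittag-Leffler functions \cite[Theorem 1.3]{Podlubny} gives
\[
\alpha E_\alpha(\lambda t^\alpha)=e^{it}+O((1+t)^{-\alpha}),\qquad
t^{\alpha-1}E_{\alpha,\alpha}(\lambda t^\alpha)-be^{it}\in L^1(0,\infty).
\]
Take a smooth field $g$ on $\C^2=\R^4$ as in Lemma \ref{shadow}, for example one with a suspended horseshoe. For small $\eta>0$ and $|p|\le R_0$, consider on $\C\times\C^2$ the system
\[
{}^CD^\alpha_{0+}u=\lambda u,\qquad{}^CD^\alpha_{0+}v=\lambda v+\frac\eta b\,u\,g(\overline uv),\qquad u(0)=\alpha,\quad v(0)=\alpha p.
\]
Then $u(t)=e^{it}+O((1+t)^{-\alpha})$, and variation of constants gives
\[
v(t)=e^{it}w(t)+O\big((1+t)^{-\alpha}+\eta\big),\qquad w(t):=p+\eta\int_0^te^{-is}u\,g(\overline uv)\,ds.
\]
We have $|w'|\le C\eta$. While $w$ stays in a fixed bounded set,
\[
w'=\eta g(w)+\eta\,O\big((1+t)^{-\alpha}+\eta\big).
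\]
Over an interval of length $(\tau+1)/\eta$, the error integrates to $O(\eta^\alpha)$. So $W_p(s):=w(s/\eta)$ satisfies \eqref{pseudo} for small $\eta$. Since $v(t)=e^{it}w(t)+O(\eta^\alpha)$ for $t\ge1/\eta$, the curves from Lemma \ref{shadow} give the required bounded, separated solutions.
\end{proof}

\end{document}
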